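\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\bM}{\mathbf M}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divisor}{div}

\title{Nef perturbations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
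\subjclass[2020]{14E30, 14G17, 14J30}
\keywords{Nef divisor, generalized pair, log canonical singularity, flip, finite field}

\begin{document}

\begin{abstract}
We prove that, after adding an arbitrarily small ample divisor, the nef part of a projective generalized lc threefold over a perfect field of characteristic $p>5$ can be replaced by an effective boundary without losing log canonicity. In particular, every such threefold carries an ordinary lc boundary. Both assertions are false over the complex numbers. We deduce the cone, base point free and contraction theorems and the existence of flips for generalized lc threefolds. Over finite fields, we also prove that their nef and big adjoint divisors are semiample.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,B+\bM)$ be a projective generalized pair in the sense of Birkar--Zhang \cite{BZ16}. The most direct way to study it is to replace the nef part $\bM$ by an effective divisor and then use the theory of ordinary pairs. Given log resolutions, this is possible for generalized klt pairs once an ample divisor is added. It is also possible for generalized lc pairs when $\bM$ is b-semiample, by the semiample perturbation theorems of Tanaka \cite{Tan17} and Lee \cite[Theorem 1.2 and Proposition 3.7]{Lee26}.

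Neither argument covers a generalized lc pair whose nef part is merely nef. Approximating a nef divisor by effective ones creates a small fixed part, and an lc place tolerates no error. In characteristic zero the obstruction is real: there are generalized lc threefolds that carry no lc boundary at all (see \cite{HL23} and Example \ref{ex:zero}). The minimal model program for generalized lc pairs therefore had to be built separately, by Hacon--Liu \cite{HL23}, Xie \cite{Xie22} and Liu--Xie \cite{LX23}. It is natural to ask what happens in positive characteristic.

\begin{question}\label{ques}
Let $(X,B+\bM)$ be a projective generalized lc pair in characteristic $p>0$, and let $A$ be an ample divisor. Is $K_X+B+M_X+A$ equivalent to the log canonical divisor of an ordinary lc pair?
\end{question}

For threefolds over perfect fields with $p>5$, the answer is the opposite of the one in characteristic zero. Let $\K\in\{\Q,\R\}$. We say that $(X,B+\bM)$ \emph{has $\K$-coefficients} if $B$ is a $\K$-divisor and $\bM$ is a nonnegative $\K$-linear combination of nef Cartier b-divisors.

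\begin{theorem}\label{thm:main}
Let $(X,B+\bM)$ be a projective generalized lc threefold with $\K$-coefficients over a perfect field of characteristic $p>5$. For every ample $\K$-divisor $A$, there is a $\K$-divisor $\Delta\geq B$ such that $(X,\Delta)$ is lc and
\[
K_X+\Delta\sim_{\K}K_X+B+M_X+A.
\]
\end{theorem}

The variety $X$ is not assumed to be $\Q$-factorial or of klt type. The divisor $A$ cannot be omitted, and new lc places cannot always be avoided; see Remark \ref{rem:sharp}.

The proof first finds a dlt model on which sections can be lifted from the reduced boundary after taking Frobenius powers, by the method of Keel \cite{Kee99}. The required sections are then built on the curves and surfaces of that boundary. This follows the pattern of Fujino's admissible sections \cite{Fuj00}, Koll\'ar's $\PP^1$-links \cite{Kol13}, and the gluing of complements by Filipazzi--Moraga--Xu \cite{FMX19}. Two phenomena can prevent the sections from moving: an automorphism of infinite order of a boundary curve, and a boundary surface whose nef anti-log canonical divisor is not semiample. Each has a unipotent version, which disappears in characteristic $p$ because $\mathbb G_a$ is torsion. In all remaining cases the divisor that cannot move is already log canonical.

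Theorem \ref{thm:main} transfers the theory of lc threefolds, due to Waldron \cite{Wal18} and Hashizume--Nakamura--Tanaka \cite{HNT20}, to generalized pairs.

\begin{theorem}\label{thm:mmp}
Let $(X,B+\bM)$ be as in Theorem \ref{thm:main}, and put $J\coloneqq K_X+B+M_X$.
\begin{enumerate}[(1)]
\item For every ample $\R$-divisor $A$, there are finitely many curves $\Gamma_j$ such that
\[
\overline{NE}(X)=\overline{NE}(X)_{J+A\geq0}+\sum_j\R_{\geq0}[\Gamma_j].
\]
\item If $H$ is a nef $\Q$-Cartier $\Q$-divisor and $H-J$ is ample, then $H$ is semiample.
\item Every $J$-negative extremal ray has a projective contraction $X\to Z$. Every $\Q$-Cartier divisor that is trivial on the ray is $\Q$-linearly equivalent to a pullback from $Z$.
\item If this contraction is small, then its flip exists.
\end{enumerate}
\end{theorem}

Bernasconi--Filipazzi proved the generalized klt case of Theorem \ref{thm:main} \cite[Lemma 2.4]{BF25}. Yang--Ye--Zhang proved termination of pseudoeffective flips and existence of log minimal models for generalized lc threefolds over algebraically closed fields \cite{YYZ26}; we use their termination theorem. Lee proved that a nef and big adjoint divisor of a generalized threefold is semiample if the pair is generalized klt, or if it is generalized lc and $\bM$ is b-semiample \cite[Theorem 1.4 and Section 3.3]{Lee26}. Over a finite field, generalized log canonicity alone suffices.

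\begin{theorem}\label{thm:finite}
Let $(X,B+\bM)$ be a projective generalized lc threefold with $\Q$-coefficients over an algebraic extension of $\F_p$, where $p>5$. If $K_X+B+M_X$ is nef and big, then it is semiample. If it is big, then $R(X,r(K_X+B+M_X))$ is finitely generated for every sufficiently divisible $r>0$.
\end{theorem}

This extends the base point free theorem for big line bundles of Martinelli--Nakamura--Witaszek \cite{MNW15}, in which the nef part is big and descends to $X$. Zariski's example \cite[Example 3.5]{Lee26} shows that some restriction on the field is necessary. We do not settle Question \ref{ques} in higher dimensions, for $p\leq5$, or over imperfect fields.

Section \ref{sec:prelim} recalls the results we use and proves lemmas on Frobenius powers and on surfaces. Theorem \ref{thm:main} is proved in Section \ref{subsec:main}, Theorem \ref{thm:mmp} in Section \ref{subsec:mmp}, and Theorem \ref{thm:finite} in Section \ref{subsec:finite}.

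\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{subsec:notation}

Unless stated otherwise, $k$ is algebraically closed of characteristic $p>5$, varieties are projective of dimension at most three, and divisors have rational coefficients. We follow \cite{Kol13} for pairs and \cite{Lee26} for subpairs and generalized pairs. If $\bM$ descends to a log resolution $W$ of $(X,B)$, then $B_W$ is defined by requiring $K_W+B_W+M_W$ to be the pullback of $K_X+B+M_X$. The generalized pair is generalized lc if $(W,B_W)$ is sub-lc. It is \emph{generalized dlt} if moreover $(X,B)$ is SNC and $\bM$ descends to $X$ near the generic point of every generalized lc center.

A \emph{section of $D$} on a reduced closed subscheme $Z$ is an element $s\in H^0(Z,\OO(mD)|_Z)$ for some sufficiently divisible even integer $m>0$. If $Z$ is a normal variety and $s\neq0$, then we put $[s]\coloneqq\frac1m\divisor(s)$. Replacing $s$ by a power does not change $[s]$.

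Besides projective log resolutions, we use the following results.
\begin{enumerate}[(M1)]
\item Let $(Y,\Delta)$ be $\Q$-factorial klt. The cone theorem holds, and every negative extremal ray is spanned by a curve $\Gamma$ with $(K_Y+\Delta)\cdot\Gamma\geq-6$. Extremal contractions and flips exist. If $H$ and $H-(K_Y+\Delta)$ are nef and big, then $H$ is semiample. Every lc pair has a $\Q$-factorial dlt modification. See \cite{Bir16,BW17,Tan18}.
\item Every sequence of flips of a $\Q$-factorial generalized lc threefold with pseudoeffective adjoint divisor terminates \cite[Theorem 1.1]{YYZ26}.
\item The components of the reduced boundary of a $\Q$-factorial dlt pair are normal. If $S$ is a normal prime divisor with coefficient one in a pair $(Y,S+\Delta)$, then the pair is lc near a point of $S$ if and only if $(S,\operatorname{Diff}_S\Delta)$ is lc near that point. See \cite{HX15} and \cite[Corollary 10.1]{BMP23}.
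\item Let $(X,\Delta)$ be an lc threefold over a perfect field of characteristic $p>5$. The cone theorem holds and flips exist. If $\Delta$ is rational, $H$ is a nef $\Q$-Cartier divisor and $H-(K_X+\Delta)$ is ample, then $H$ is semiample. See \cite{Wal18,HNT20}.
\item If $(W,\Theta)$ is sub-lc and $H$ is semiample, then $(W,\Theta+H')$ is sub-lc for some effective $H'\sim_\Q H$ \cite[Theorem 1.2]{Lee26}.
\end{enumerate}

Let $J$ be the adjoint divisor of a $\Q$-factorial generalized dlt pair. For every ample $H$, the divisor $J+H$ is $\Q$-linearly equivalent to the log canonical divisor of a klt pair: decrease the reduced boundary slightly and apply \cite[Lemma 3.8(1)]{Lee26}. By (M1), we can thus run a $J$-MMP, and its steps preserve the generalized dlt property. Such an MMP over a birational base terminates by (M2), since we may add a large ample divisor from the base to the nef part. In particular, generalized lc pairs have crepant $\Q$-factorial generalized dlt modifications. Letting $H$ tend to zero in (M1) also gives the following fact.
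\begin{enumerate}[(M1)]
\setcounter{enumi}{5}
\item If a nef Cartier divisor $Q$ is positive on every $J$-negative extremal ray, then $J+7Q$ is nef.
\end{enumerate}

\subsection{Frobenius descent and lifting}

The first two lemmas are versions of arguments of Keel \cite{Kee99}.

\begin{lemma}\label{lem:descent}
Let $\rho\colon Z'\to Z$ be a proper surjection of reduced schemes of finite type over $k$, and let $\mathcal L$ be a line bundle on $Z$. If $s\in H^0(Z',\rho^*\mathcal L)$ takes a single value on each closed fiber, then some power of $s$ is a pullback from $Z$.
\end{lemma}

\begin{proof}
Trivialize $\mathcal L$ locally. The finite extension $\OO_Z\subseteq\OO_Z[s]$ inside $\rho_*\OO_{Z'}$ is bijective on closed points, so it defines a universal homeomorphism. Hence $s^{p^e}\in\OO_Z$ for $e\gg0$ by \cite[Proposition 6.6]{Kol97}.
\end{proof}

\begin{lemma}\label{lem:keel}
Let $N\sim_\Q H+F$ be a nef divisor on a normal variety $W$, where $H$ is ample and $F\geq0$. Let $T$ be a reduced closed subscheme containing $\Supp F$. Then every section of $N$ on $T$ has a power that extends to $W$.
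\end{lemma}

\begin{proof}
After scaling, assume that $N\sim H+F$ with all three divisors Cartier and that $s\in H^0(T,\OO(N))$. By Fujita vanishing, there is $r>0$ such that $H^1(W,\mathcal I_T\otimes\OO(rH+jN))=0$ for all $j\geq0$. Let $T'$ be defined by $\mathcal I_T\cdot\OO(-rF)$. Then $H^0(W,\OO(qN))\to H^0(T',\OO(qN))$ is surjective for $q\geq r$. Since $T'_{\mathrm{red}}=T$, the section $s^q$ extends to $T'$ when $q$ is a large power of $p$.
\end{proof}

The next lemma allows us to restrict a nef b-divisor to curves.

\begin{lemma}\label{lem:curves}
Let $h\colon W\to V$ be a birational morphism of normal varieties, and let $E\geq0$ be a $\Q$-Cartier divisor such that $-E$ is $h$-nef. Put $\Sigma\coloneqq h(\Supp E)$. Then $\Supp E=h^{-1}(\Sigma)$. For every morphism $\Gamma\to V$ from a smooth curve whose image is not contained in $\Sigma$, there is a unique divisor $e_\Gamma$ on $\Gamma$ with the following property: if $\tau\colon\Gamma'\to\Gamma$ is a finite cover of smooth curves and $\gamma\colon\Gamma'\to W$ is a lift, then $\gamma^*E=\tau^*e_\Gamma$.
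\end{lemma}

\begin{proof}
The first assertion is part of the negativity lemma. Lifts exist on some cover with normal function field extension. It therefore suffices to show that two lifts $\gamma,\gamma'$ on the same cover satisfy $\gamma^*E=\gamma'^*E$.

The geometric generic fiber of $W\times_V\Gamma'\to\Gamma'$ is connected, so the two lifts are joined in it by a chain of curves. After a further cover, we may thus assume that they are sections of a normal surface $R\to\Gamma'$ with connected fibers, mapping to $W$ over $V$. The pullback of $E$ to $R$ is vertical and anti-nef over $\Gamma'$. By Zariski's lemma, it is a pullback from $\Gamma'$.
\end{proof}

Away from the lc centers, the usual approximation of a nef and big divisor is sufficient.

\begin{lemma}\label{lem:klt}
Let $W$ be smooth, let $\Theta$ have SNC support, and let $N$ be nef and big. Let $\Phi\subseteq W$ be a closed subset meeting no component of $\Theta$ with coefficient at least one. For every closed subset $Z\subsetneq W$, there is an effective $G\sim_\Q N$ such that $Z\subseteq\Supp G$ and $(W,\Theta+G)$ is sub-lc near $\Phi$.
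\end{lemma}

\begin{proof}
Write $N\sim_\Q H+F$ with $H$ ample, $F\geq0$ and $Z\subseteq\Supp F$. Let the rational number $b\in(0,1)$ bound the coefficients of $\Theta$ near $\Phi$. Let the integer $\mu\geq1$ bound the multiplicities of $F$, so that $(W,F/\mu)$ is lc. Put $\eta\coloneqq(1-b)/\mu$. The ample divisor $(1-\eta)N+\eta H$ is $\Q$-linearly equivalent to $b'H'$, where $0<b'\leq b$ and $\Theta_{\mathrm{red}}+H'$ is reduced SNC. Take $G\coloneqq b'H'+\eta F$. Near $\Phi$ we have $\Theta+G\leq b(\Theta_{\mathrm{red}}+H')+(1-b)F/\mu$, and the right side is a convex combination of lc boundaries.
\end{proof}

\subsection{Surfaces with nef anti-log canonical divisor}

For a crepant birational morphism of lc surface pairs, the induced map of non-klt loci is surjective with connected fibers, in every characteristic; see \cite[Theorem 10.4]{Kol13} and \cite{Tan18}. We call this \emph{birational connectedness}. The following consequence is well known (cf.\ \cite{Fuj00}).

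\begin{lemma}\label{lem:connected}
Let $(S,B)$ be a dlt surface, put $C\coloneqq\lfloor B\rfloor$, and let $h\colon S\to T$ be a contraction with $K_S+B\equiv_T0$.
\begin{enumerate}[(1)]
\item If $T$ is a curve and $C$ is vertical, then $C$ meets each fiber in a connected set.
\item If $T$ is a curve and $C$ is not vertical, then every connected component of the intersection of $C$ with a fiber meets a horizontal component of $C$.
\item If $T$ is a point and $C$ is disconnected, then $C$ has two connected components, and there is a $\PP^1$-fibration on $S$ for which each of them contains a section.
\end{enumerate}
\end{lemma}

\begin{proof}
Run a $(K_S+B-C)$-MMP $S\to S'$ over $T$. It is crepant for $K_S+B$, and $(S',B'-C')$ is klt. Hence $\Nklt(S',B')=C'$, and $C\to C'$ is surjective with connected fibers. If $-C'$ is nef over $T$, then $C'$ is empty or a union of fibers. Otherwise there is a Mori fiber space $S'\to T'$ over $T$ on which $C'$ is relatively ample. If $T'$ is a point, then $C'$ is connected. If $T'$ is a curve, then all fibers are irreducible and $C'$ has degree one or two on them. The three assertions follow.
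\end{proof}

The next lemma is false in characteristic zero.

\begin{lemma}\label{lem:rigid}
Let $(S,B)$ be an lc surface such that $L\coloneqq-(K_S+B)$ is nef, $L^2=0$ and $L\not\equiv0$. Suppose that $L$ is not semiample. Then $L\cdot B=0$, and $\Nklt(S,B)$ is connected or empty. Moreover, there is an effective $G\sim_\Q L$ such that
\begin{enumerate}[(1)]
\item $(S,B+G)$ is lc;
\item $G\geq E$ whenever $E\geq0$ is numerically proportional to $L$ and $(S,B+E)$ is lc.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to the minimal resolution and then contract $L$-trivial $(-1)$-curves. These operations are crepant and keep the boundary effective. By birational connectedness, we may thus assume that $S$ is smooth and has no $L$-trivial $(-1)$-curve.

A nef divisor on a surface with square zero and Iitaka dimension one is semiample, so $\kappa(L)\leq0$. Riemann--Roch then excludes $K_S\cdot L<0$. Therefore $K_S\cdot L=-B\cdot L=0$. In particular, $L$ is not proportional to the fiber of a ruling, and $L$ is positive on every $K_S$-negative extremal ray. Hence $K_S+lL$ is nef for $l\gg0$. It is orthogonal to $L$, so the Hodge index theorem gives $-K_S\equiv cL$, where $c\geq1$. Thus $-K_S$ is nef and nonzero, and $K_S^2=0$. It follows that $S$ is rational or a $\PP^1$-bundle over an elliptic curve.

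Suppose that $S$ is rational. Then $-K_S\sim_\Q cL$, and Riemann--Roch gives a member $F\in|-K_S|$. Since $H^1(S,\omega_S)=0$, we have $h^0(\OO_F)=h^1(\OO_F)=1$. If $\OO_F(rF)$ were trivial for some $r>0$, then the surjection $H^1(S,\OO(rF))\to H^1(F,\OO_F)$ would give
\[
h^0(S,\OO(rF))=1+h^1(S,\OO(rF))\geq2,
\]
which is impossible. So the one-dimensional group $\Pic^0(F)$ is not torsion. Since $p>0$, it is not $\mathbb G_a$. The divisor $F$ is connected and of canonical type. By Kodaira's classification, $F=aF_0$, where $F_0$ is a smooth elliptic curve, a nodal rational curve, or a cycle of smooth rational curves. Since $H^1(\OO_{F_0})\neq0$ and $S$ is rational, $K_S+F_0\sim(1-a)F_0$ is linearly equivalent to an effective divisor. Hence $a=1$ and $(S,F)$ is lc. As $\kappa(F)=0$, both $B$ and every $E$ as in (2) are multiples of $F$, and $B=(1-1/c)F$. Take $G\coloneqq F-B$.

Suppose that $S=\PP(\mathcal E)$ over an elliptic curve. Since $-K_S$ is nef, $\mathcal E$ is semistable. We use Atiyah's classification. An indecomposable bundle of even degree is a twist of an extension of $\OO$ by $\OO$, and this extension splits on a finite cover because $p>0$. An indecomposable bundle of odd degree becomes a sum of two line bundles with torsion difference on an \'etale double cover. Consequently, $S$ becomes a product after a finite base change, unless $S=\PP(\OO\oplus\eta)$ with $\eta$ nontorsion of degree zero.

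If $S$ becomes a product, then $-K_S$ is semiample and defines a fibration over $\PP^1$. The nef vertical divisor $B$ is a combination of full fibers, so $L$ is semiample, a contradiction. In the remaining case, the two disjoint sections $C_0$ and $C_\infty$ satisfy $K_S+C_0+C_\infty\sim0$. They are the only $L$-trivial curves, since any other would be disjoint from both and would trivialize $\eta$ on a finite cover. Thus $B$ and $E$ are supported on $C_0+C_\infty$. Take $G\coloneqq C_0+C_\infty-B$. Since $G\neq0$, the non-klt locus of $(S,B)$ consists of at most one of the two sections.
\end{proof}

\section{Main results and proofs}

\subsection{Nef perturbations}\label{subsec:main}

Until the proof of Theorem \ref{thm:main}, we fix a generalized lc threefold $(X,B+\bM)$ with $\Q$-coefficients over $k=\overline k$ and an ample $\Q$-divisor $A$. Put $J\coloneqq K_X+B+M_X$.

\subsubsection{Choice of a model}

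We first move the obstruction to lifting sections into the reduced boundary.

\begin{lemma}\label{lem:ample-model}
Let $(Z,B_Z)$ be a $\Q$-factorial dlt pair of dimension two or three, put $S\coloneqq\lfloor B_Z\rfloor$, and let $f\colon Z\to X$ be a morphism. Let $P$ be a big divisor such that $P-f^*A$ and $P-(K_Z+B_Z)$ are nef and $P+K_Z+B_Z\sim_{\Q,X}0$. Then there are a birational contraction $Z\dashrightarrow Z'$ and a birational morphism $g'\colon Z'\to V$ of normal varieties over $X$ with the following properties.
\begin{enumerate}[(1)]
\item The first map is crepant for $K_Z+B_Z$ and for $P$, and $(Z',B'-S')$ is $\Q$-factorial klt. It is a morphism if $\dim Z=2$.
\item There are $\Q$-Cartier divisors $P_V$ and $S_V\geq0$ such that $P'\sim_\Q g'^*P_V$, $S'=g'^*S_V$, and $lP_V-S_V$ is ample for $l\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $P$-trivial curve is contracted by $f$, and hence is $(K_Z+B_Z)$-trivial. Run a $(K_Z+B_Z-S)$-MMP using only $P$-trivial rays, for as long as such a ray exists. The steps are birational and are steps for the big divisor $K_Z+B_Z-S+lP$ with $l\gg0$. The process stops by (M2), and the output $Z'$ satisfies (1).

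By (M6) and (M1), the divisor $K_{Z'}+B'-S'+lP'$ is semiample and big for $l\gg0$. Its contraction $g'$ is independent of large $l$. Comparing two values of $l$ shows that $P'$ descends to $V$. Hence $V$ maps to $X$, and $K_{Z'}+B'$ and $S'$ descend as well. Adding the nef divisor $P'-(K_{Z'}+B')$ shows that $(l+1)P_V-S_V$ is ample.
\end{proof}

\begin{proposition}\label{prop:model}
There are a birational morphism $f\colon Y\to X$, a $\Q$-factorial dlt pair $(Y,B_Y)$ with $f_*B_Y=B$, and a rational number $c>1$ with the following properties. Put
\[
S\coloneqq\lfloor B_Y\rfloor,\qquad L\coloneqq f^*J-(K_Y+B_Y),\qquad P\coloneqq L+cf^*A.
\]
\begin{enumerate}[(1)]
\item The divisor $P$ is big, and $P-f^*A$ and $P-(K_Y+B_Y)$ are nef.
\item If $\bM$ descends to a resolution $\pi\colon W\to Y$, then $E\coloneqq\pi^*L-M_W$ is effective and $\pi$-exceptional.
\item There are a birational morphism $g\colon Y\to V$ over $X$ and $\Q$-Cartier divisors $P_V$ and $S_V\geq0$ such that $P\sim_\Q g^*P_V$, $\Supp S=g^{-1}(\Supp S_V)$, and $lP_V-S_V$ is ample for $l\gg0$.
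\end{enumerate}
\end{proposition}

\begin{proof}
Start with a $\Q$-factorial generalized dlt modification. For a small rational $\epsilon>0$, it remains generalized dlt when $\bM$ is replaced by $(1+\epsilon)\bM$. Run the MMP for this new pair over $X$, and call the output $(Y,B_Y)$. It is dlt, and $K_Y+B_Y+M_Y=f^*J$. Hence $L=M_Y$, and $\epsilon L+f^*J$ is nef over $X$. By (M6), the divisor $L+cf^*A$ is nef for $c\gg0$. Increasing $c$ gives (1), and the negativity lemma gives (2).

Apply Lemma \ref{lem:ample-model}, and replace $Y$ by a $\Q$-factorial dlt modification of the resulting lc pair $(Y',B')$. The pullbacks of $L$ and $K_Y+B_Y$ to a common resolution do not change, so (1) persists and $E$ is unchanged. The generalized log discrepancy of a divisor equals its log discrepancy for $(Y,B_Y)$ minus its coefficient in $E$. Thus the newly extracted lc places have coefficient zero in $E$, and (2) persists.

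Since $Y'$ is $\Q$-factorial, the exceptional locus of $Y\to Y'$ is divisorial, and so it lies in $S$. Its image lies in $S'$ because $(Y',B'-S')$ is klt. Therefore $S$ is the full inverse image of $S'$, which gives (3).
\end{proof}

We fix this model and a log resolution $\pi\colon W\to Y$ to which $\bM$ descends. Write $K_W+\Theta=\pi^*(K_Y+B_Y)$. Then
\begin{equation}\label{eq:sublc}
(W,\Theta+E)\text{ is sub-lc and has SNC support.}
\end{equation}
Put $\Sigma\coloneqq\pi(\Supp E)$. By Lemma \ref{lem:curves} and \eqref{eq:sublc}, the set $\Sigma$ contains no lc center of $(Y,B_Y)$. Define
\begin{equation}\label{eq:D}
D\coloneqq L+f^*A=-(K_Y+B_Y)+f^*(J+A),\qquad N_t\coloneqq\pi^*D-tE,
\end{equation}
and put $t_0\coloneqq1-1/c$. For $t_0\leq t\leq1$, the divisor
\begin{equation}\label{eq:nef}
N_t-(1-t)\pi^*P=tM_W+\bigl(1-(1-t)c\bigr)\pi^*f^*A
\end{equation}
is nef.

Let $S_i$ be the components of $S$, with strict transforms $W_i\subset W$, and write $(K_Y+B_Y)|_{S_i}=K_{S_i}+B_i$. By (M3) and adjunction, the boundary has the usual dlt structure. Each $(S_i,B_i)$ is dlt, and $C_i\coloneqq\lfloor B_i\rfloor$ is the intersection of $S_i$ with the other components. We call the components of the $C_i$ \emph{edges}. An edge $C$ is smooth, lies on exactly two components of $S$, and carries a different $B_C$. The points of coefficient one in the $B_C$ are called \emph{vertices}. They are the SNC triple points of $S$, and distinct edges meet only at vertices.

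Restricting \eqref{eq:sublc} to $W_i$ shows that the crepant pullback of $(S_i,B_i)$ stays sub-lc when $E|_{W_i}$ is added. Restricting once more shows that
\begin{equation}\label{eq:edge-lc}
(C,B_C+e_C)\text{ is lc for every edge }C,
\end{equation}
where $e_C$ is the divisor of Lemma \ref{lem:curves}.

\subsubsection{Lifting adapted sections}

Let $t\in(t_0,1)$ be rational. A section $s$ of $D$ on a reduced closed subscheme $Z\subseteq Y$ is called \emph{$t$-adapted} if, for every morphism $\gamma\colon\Gamma\to Z$ from a smooth curve whose image is not contained in $\Sigma$, either $\gamma^*s=0$ or $[\gamma^*s]\geq te_\Gamma$. Thus the $t$-adapted sections on $Y$, on $S_i$, and on an edge $C$ are the sections of $N_t$, of $N_t|_{W_i}$, and of $D|_C-te_C$, respectively.

\begin{proposition}\label{prop:lift}
Let $(Z,\partial Z)$ be $(Y,S)$, or let it be $(S_i,C_i)$ for a component on which $P$ is big. If $t_0<t'<t<1$, then every $t$-adapted section on $\partial Z$ has a power that extends to a $t'$-adapted section on $Z$.
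\end{proposition}

\begin{proof}
Let $g\colon Z\to V$ be given by Proposition \ref{prop:model} in the first case and by Lemma \ref{lem:ample-model} in the second. We identify $S_V$ with its support. The map $\partial Z\to S_V$ is surjective with connected fibers; for surfaces this follows from birational connectedness. Since $D=P-(c-1)f^*A$, it is the pullback of a divisor $D_V$ up to $\Q$-linear equivalence.

Let $\widetilde Z$ be $W$ or $W_i$, let $h\colon\widetilde Z\to V$ be the induced morphism, and keep the notation $E$ and $N_t$ for their pullbacks. By \eqref{eq:nef} with $t=1$, the divisor $-E$ is $h$-nef. Put $\Sigma_V\coloneqq h(\Supp E)$. By Lemma \ref{lem:curves}, the divisors $e_\Gamma$ depend only on the map to $V$. So we may speak of adapted sections of $D_V$ on closed subsets of $V$. We replace sections by powers without further mention.

Choose a closed subset $Z_0\supseteq S_V\cup\Sigma_V$, obtained by adding finitely many curves $\Gamma_j$ and points, such that $h$ is an isomorphism over $V\setminus Z_0$. We first extend the given section $s$ to $Z_0$. By Lemma \ref{lem:descent}, it descends to $S_V$, and it is $t$-adapted there because curves in $S_V$ lift to $\partial Z$ after finite covers. It vanishes on $S_V\cap\Sigma_V$, since no component of $\partial Z$ lies in $\Sigma$. Extend it by zero to $\Sigma_V$ and to the additional points.

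Each $\Gamma_j$ lies in neither $S_V$ nor $\Sigma_V$, so $P_V\cdot\Gamma_j>0$. By \eqref{eq:nef}, the divisor $D_V-te_{\Gamma_j^\nu}$ has positive degree on the normalization $\Gamma_j^\nu$. Hence there is a $t$-adapted section on $\Gamma_j^\nu$ with prescribed values at any finite set of points not over $\Sigma_V$, and it vanishes at the points over $\Sigma_V$. Prescribe the values of $s$ over $S_V$, and the value zero over the other singular points of $Z_0$. Lemma \ref{lem:descent} now gives a $t$-adapted extension of $s$ to $Z_0$.

By \cite{RG71}, the variety $\widetilde Z$ is dominated by the blow-up of $V$ along an ideal cosupported in $Z_0$. Replace $\widetilde Z$ by the normalization of this blow-up, and put $T\coloneqq h^{-1}(Z_0)_{\mathrm{red}}$. Then $h^*P_V$ is $\Q$-linearly equivalent to the sum of an ample divisor and an effective divisor supported in $T$. By \eqref{eq:nef}, so is the nef divisor $N_{t'}$.

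We define a section of $N_{t'}$ on the normalization of $T$. On components contained in $\Supp E$, take zero. On any other component, $h^*s$ is zero or satisfies $[h^*s]\geq tE$, as one checks on general curves. Since $t'<t$, it defines a section of $N_{t'}$ which vanishes at every point over $\Supp E$. These sections therefore take a single value over each point of $T$. By Lemma \ref{lem:descent} they descend to $T$, and by Lemma \ref{lem:keel} the result extends to $\widetilde Z$. The corresponding $t'$-adapted section on $Z$ agrees with $s$ on the dense subset $\partial Z\setminus\Sigma$ of $\partial Z$.
\end{proof}

\subsubsection{Sections on the reduced boundary}

We next describe the components $S_i$ on which $P$ is not big. Such a component maps to a curve or a point of $X$. In the first case, $P$ is trivial on the fibers, because $P-f^*A$ is nef. In the second case, $P$, $D$ and $L$ all restrict to $-(K_{S_i}+B_i)$. There are three types.
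\begin{enumerate}[(I)]
\item $P|_{S_i}\equiv0$. Then $D|_{S_i}\sim_\Q0$ by abundance for surfaces. Since $M_W$ is nef, $E|_{W_i}=0$.
\item $P|_{S_i}\not\equiv0$, and there is a contraction $h_i\colon S_i\to T_i$ onto a curve whose fibers are $P$-trivial. Then $f|_{S_i}$ factors through $T_i$. The divisor $K_{S_i}+B_i$ is torsion on the generic fiber and numerically trivial over $T_i$, so $D|_{S_i}\sim_\Q h_i^*D_i$ for some $D_i$. The divisor $E|_{W_i}$ is effective and anti-nef over $T_i$, so it is the pullback of a divisor $e_i$ on $T_i$. The pair $(S_i,B_i+h_i^*e_i)$ is lc, and \eqref{eq:nef} gives $\deg(D_i-te_i)>0$ for $t_0<t<1$.
\item $f(S_i)$ is a point, and $(S_i,B_i)$ satisfies the assumptions of Lemma \ref{lem:rigid}. On $W_i$, both $M_W$ and $E$ are orthogonal to their sum $\pi^*L$. By the Hodge index theorem, $M_W|_{W_i}$ is proportional to $\pi^*L|_{W_i}$. Thus $E|_{W_i}$ is the pullback of an effective divisor $E_i$ proportional to $L|_{S_i}$, and $(S_i,B_i+E_i)$ is lc.
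\end{enumerate}

By \eqref{eq:D}, residues give canonical isomorphisms
\begin{equation}\label{eq:residue}
\OO_Y(mD)|_C\simeq\OO_C(-m(K_C+B_C))\otimes f^*\OO_X(m(J+A))|_C
\end{equation}
for every edge $C$ and every sufficiently divisible even $m$. Hence isomorphisms $(C,B_C)\simeq(C',B_{C'})$ over $X$ act on sections of $D$. At a vertex $v$, the residue trivializes the first factor in \eqref{eq:residue}, independently of the edge. For one such $m$, fix a generator of the fiber of $\OO_X(m(J+A))$ at each point $f(v)$, and use its powers for multiples of $m$. We call a section on an edge \emph{normalized} if its value at every vertex is this generator.

Suppose that $S_i$ has type (II) and that $C_i$ has degree two over $T_i$, or that $S_i$ has type (I) and $C_i$ is disconnected. In the latter case, fix a fibration $h_i\colon S_i\to T_i$ as in Lemma \ref{lem:connected}(3). In both cases the geometric generic fiber, with its boundary, is $(\PP^1,0+\infty)$, since $p>2$. Exchanging $0$ and $\infty$ defines an involution $\iota_i$ over $X$ of the disjoint union of the horizontal edges. We call it a \emph{link}.

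The form $(dx/x)^{\otimes m}$ has equal residues at $0$ and $\infty$ for even $m$. It follows that $\iota_i$ preserves the differents, and that the $\iota_i$-invariant sections of $D$ on the horizontal edges are exactly those pulled back from $T_i$. A link also preserves the divisors $e_C$, since $E|_{W_i}$ is a pullback from $T_i$.

\begin{lemma}\label{lem:edges}
Let $t_0<t<1$. There are nonzero normalized $t$-adapted sections $\sigma_C$ on the edges, of a common degree, which are compatible with all links and such that every $(C,B_C+[\sigma_C])$ is lc.
\end{lemma}

\begin{proof}
Let $G_C$ be the group of automorphisms of $C$ obtained by composing links. It preserves $B_C$ and $e_C$. It suffices to find a $G_C$-invariant section on one edge in each linked class, and then to transport it by the links.

Each edge takes part in at most two links. A linked class is therefore a cycle, or a chain whose ends may be linked to themselves. Consequently, $G_C$ is cyclic or generated by two involutions.

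Suppose that $P\cdot C=0$. Then $f(C)$ is a point, $K_C+B_C\sim_\Q0$, and $e_C=0$ since $M_W$ is nef. Take a nowhere vanishing section. It can be normalized: if there are two vertices, then $(C,B_C)=(\PP^1,0+\infty)$ and the two residues agree. The automorphism group of $(C,B_C)$ acts on this section through a finite group. Indeed, $C$ is elliptic, or $B_C$ has at least three points, or $B_C=0+\infty$. So a power is invariant.

Suppose that $P\cdot C>0$ and that $G_C$ is finite. By \eqref{eq:nef}, the divisor $D|_C-te_C$ is ample, and no vertex lies in $\Supp e_C$. For large divisible $m$, a general normalized section $s$ of $m(D|_C-te_C)$ has simple zeros, none of which lies in $\Supp(B_C+e_C)$. Regard $s$ as a section of $mD$. The product of its $G_C$-translates has the required properties by \eqref{eq:edge-lc}.

Finally, suppose that $P\cdot C>0$ and that $G_C$ is infinite. Since $G_C$ acts over $X$, the image $f(C)$ is a point. Hence $\deg(K_C+B_C)<0$ and $C\simeq\PP^1$. The group $G_C$ has an infinite cyclic normal subgroup. A unipotent element of $\mathrm{PGL}_2(k)$ has order dividing $p$, so a generator of this subgroup is $x\mapsto\lambda x$ in a suitable coordinate, with $\lambda$ not a root of unity. Thus $G_C$ preserves $\{0,\infty\}$, and $B_C+e_C$ is supported on this set. The normalized section given by $(x\partial_x)^{\otimes m}$ in \eqref{eq:residue} is invariant. Its divisor is $[\sigma_C]=0+\infty-B_C$, which is at least $e_C$ by \eqref{eq:edge-lc}.
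\end{proof}

Fix rational numbers $t_0<t_3<t_2<t_1<1$, and choose $\sigma=(\sigma_C)_C$ by Lemma \ref{lem:edges} with $t=t_1$. Since the $\sigma_C$ are normalized, they agree at the vertices. After taking a power, they define a section on the union of the edges.

\begin{lemma}\label{lem:surfaces}
Suppose that $P|_{S_i}$ is not big, and let $y\in S_i$ be a closed point. Then a power of $\sigma|_{C_i}$ extends to a nonzero $t_1$-adapted section $s_i$ on $S_i$ such that $(S_i,B_i+[s_i])$ is lc near $y$.
\end{lemma}

\begin{proof}
For type (I), take a nowhere vanishing section $u$ of $D$ on $S_i$. The ratio $\sigma/u$ is nonzero and locally constant on $C_i$. If $C_i$ is disconnected, then the ratio is invariant under the link, which joins the two connected components. Hence it is constant, and we rescale $u$.

For type (III), take $u$ with $[u]=G$, where $G$ is given by Lemma \ref{lem:rigid}. It is adapted because $G\geq E_i$. Since $(S_i,B_i+G)$ is lc, $G$ contains no edge. The edges on $S_i$ are $D$-trivial and their union is connected or empty. Thus $\sigma/u$ is again constant.

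For type (II), suppose first that $C_i$ is vertical. By Lemma \ref{lem:connected}(1), the section $\sigma$ determines one nonzero value at each point of the finite set $h_i(C_i)$. This set is disjoint from $\Supp e_i$. Choose a section $\tau$ of the ample divisor $D_i-t_1e_i$ which is nonzero at $h_i(y)$ and has these values, raised to a suitable power. Regard it as a section of $D_i$ and put $s_i\coloneqq h_i^*\tau$. Near $y$ we have $[s_i]=t_1h_i^*e_i$, as required.

Suppose now that $C_i$ is not vertical. It has degree one or two over $T_i$. By compatibility with the link, $\sigma$ is the pullback of a section $\tau$ of $D_i$ on the horizontal edges, and $[\tau]\geq t_1e_i$. Put $s_i\coloneqq h_i^*\tau$. By Lemma \ref{lem:connected}(2), it agrees with $\sigma$ on the vertical edges too.

It remains to check log canonicity. Let $F$ be the fiber through $y$, let $a$ be the coefficient of $h_i(y)$ in $[\tau]$, and let $b$ be the lc threshold of $F$ for $(S_i,B_i)$. A dlt modification of $(S_i,B_i+bF)$ has an lc center in that fiber. By Lemma \ref{lem:connected}(2), some horizontal edge $C$ meets another component of its reduced boundary in that fiber. Hence $B_C+bF|_C$ has coefficient one at a point over $h_i(y)$. Since $(C,B_C+[\sigma_C])$ is lc, we get $a\leq b$.
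\end{proof}

\begin{proposition}\label{prop:pointwise}
For every closed point $y\in Y$, there is a nonzero $t_3$-adapted section $s$ on $Y$ such that $(Y,B_Y+[s])$ is lc near $y$.
\end{proposition}

\begin{proof}
For $0<t<1$, \eqref{eq:sublc} shows that every component of $\Theta+tE$ with coefficient one is an lc place of $(Y,B_Y)$, and so lies over $S$. If $y\notin S$, then we apply Lemma \ref{lem:klt} to $\Theta+t_3E$, $N_{t_3}$ and $\Phi=\pi^{-1}(y)$.

Suppose that $y\in S_j$. We claim that there is a $t_2$-adapted section on $S$ whose restriction $s_j$ to $S_j$ is nonzero, with $(S_j,B_j+[s_j])$ lc near $y$. Given the claim, Proposition \ref{prop:lift} extends a power of this section to $Y$, and (M3) finishes the proof.

If $P|_{S_j}$ is big and $y\notin C_j$, then we apply Lemma \ref{lem:klt} on $W_j$ in the same way. It gives a suitable $s_j$ that vanishes on $C_j$. Take zero on the other components and glue by Lemma \ref{lem:descent}.

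In all other cases, extend a common power of $\sigma$ to $t_2$-adapted sections $s_i$ on all the $S_i$. For this, use Proposition \ref{prop:lift} when $P|_{S_i}$ is big, and Lemma \ref{lem:surfaces} otherwise. The $s_i$ agree on the intersections, so they glue by Lemma \ref{lem:descent}. If $y$ lies on an edge $C\subseteq C_j$, then $(S_j,B_j+[s_j])$ is lc near $y$ by (M3), because $(C,B_C+[\sigma_C])$ is lc. Otherwise $P|_{S_j}$ is not big, and Lemma \ref{lem:surfaces} provides this property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $k$ is algebraically closed and $\K=\Q$. Put $N\coloneqq N_{t_3}$. By Proposition \ref{prop:pointwise} and quasi-compactness, there are an integer $m>0$ and finitely many $G_j\in|mN|$ with the following property: over a neighborhood of each point of $Y$, one of the subpairs $(W,\Theta+t_3E+\frac1mG_j)$ is sub-lc.

Let $\rho\colon W'\to W$ resolve the base ideal of $|mN|$, with fixed part $F$, and write $K_{W'}+\Theta'=\rho^*(K_W+\Theta+t_3E)$. Since $F\leq\rho^*G_j$ for all $j$, the subpair $(W',\Theta'+\frac1mF)$ is sub-lc. The divisor $\rho^*N-\frac1mF$ is semiample. By (M5), it has an effective representative $H$ such that $(W',\Theta'+\frac1mF+H)$ is sub-lc. By \eqref{eq:D},
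\[
K_{W'}+\Theta'+\tfrac1mF+H\sim_\Q(f\circ\pi\circ\rho)^*(J+A).
\]
Let $\Delta$ be the pushforward of $\Theta'+\frac1mF+H$ to $X$. Then $\Delta\geq B$ and $K_X+\Delta\sim_\Q J+A$. The left side of the display is the pullback of $K_X+\Delta$, so $(X,\Delta)$ is lc.

Next, let $\K=\R$ and write $\bM=\sum r_j\bM_j$ with $\bM_j$ nef Cartier. Consider the coefficients of $B$ and the $r_j$ as variables. The conditions that they be nonnegative, that the adjoint divisor be $\R$-Cartier, and that the pair be generalized lc define a rational polyhedron. Thus $(B,\bM,A)$ is a convex combination of rational triples satisfying the assumptions. Take the same combination of the resulting boundaries.

Finally, let $k$ be perfect. Construct $\Delta$ on each component of $X_{\overline k}$. The divisor and the rational functions defining the linear equivalence are defined over a finite Galois extension. As in \cite[Proposition 2.3]{Lee26}, the average of the conjugates of $\Delta$ descends to an lc boundary on $X$, and norms descend the linear equivalence. Averaging preserves the inequality $\Delta\geq B$.
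\end{proof}

The following example is of the kind considered in \cite{HL23}.

\begin{example}\label{ex:zero}
Over $\C$, let $S$ be the projectivization of the nonsplit extension of $\OO$ by $\OO$ on an elliptic curve. Then $-K_S\sim2C$ is nef, where $C$ is the distinguished section. The extension splits on no finite cover, so $C$ is the only $K_S$-trivial curve.

Let $H$ be ample on $S$, and let $q\colon Y=\PP(\OO\oplus\OO(H))\to S$ have negative section $S_0$ and positive section $S_\infty$. Contract $S_0$ to obtain the cone $X$. Put $M_Y\coloneqq-q^*K_S$. Then $K_Y+S_0+M_Y\sim-S_\infty$ is a pullback from $X$, and $(X,\bM)$ is generalized lc.

Suppose that $(X,\Delta)$ is lc, with crepant pullback $(Y,aS_0+\Delta_Y)$. Then $\Delta_Y|_{S_0}\equiv-K_S-(1-a)H$. Intersecting with $-K_S$ gives $a=1$, and hence $\Delta_Y|_{S_0}=2C$. This contradicts adjunction. So $X$ carries no lc boundary.
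\end{example}

\begin{remark}\label{rem:sharp}
Let $k=\overline k$ be transcendental over $\F_p$. Repeat Example \ref{ex:zero} with $S$ the blow-up of $\PP^2$ at nine points of a smooth cubic whose strict transform $C$ has nontorsion normal bundle. The only generalized lc place is $S_0$. Every lc boundary $\Delta$ satisfies $\Delta_Y|_{S_0}=C$, and therefore has a further lc place centered on $C$. Thus the discrepancy bound of \cite[Theorem 1.2]{Lee26} has no analog for nef parts in general. A nontorsion numerically trivial nef part shows that $A$ cannot be omitted.
\end{remark}

\subsection{Contractions and flips}\label{subsec:mmp}

\begin{proof}[Proof of Theorem \ref{thm:mmp}]
For (1), Theorem \ref{thm:main} gives an lc pair with $K_X+\Delta\sim_\R J+\frac12A$. Apply the cone theorem in (M4) to $K_X+\Delta+\frac12A$.

For (2), move $(B,\bM)$ to a nearby rational point of the polyhedron used above, so that $H-J$ stays ample. Apply Theorem \ref{thm:main} with $A=\frac12(H-J)$. Then $H-(K_X+\Delta)\sim_\Q A$ is ample, and $H$ is semiample by (M4).

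Let $R$ be a $J$-negative extremal ray. By (1), there is a nef Cartier divisor $H$ vanishing exactly on $R$ such that $H-J$ is ample. By (2), it defines the contraction $X\to Z$. If $H'$ is $\Q$-Cartier and $H'\cdot R=0$, then $H'+lH$ has the same properties as $H$ for $l\gg0$. Hence it is a pullback from $Z$, and so is $H'$. This proves (3).

For (4), choose $A$ so small that $(J+A)\cdot R<0$, and let $\Delta$ be given by Theorem \ref{thm:main}. By (3), we have $J\sim_{\R,Z}a(K_X+\Delta)$ for some $a>0$. The $(K_X+\Delta)$-flip exists by (M4), and it is the $J$-flip.
\end{proof}

\subsection{Generalized pairs over finite fields}\label{subsec:finite}

Here we use two further results. First, a nef divisor is semiample if its restriction to its reduced exceptional locus is semiample \cite[Theorem 0.2]{Kee99}. Second, on a normal surface over $\overline{\F}_p$, a nef divisor $P$ is semiample if $P-(K+\Delta)$ is nef for some $\Delta\geq0$ \cite[Theorem 1.4]{MNW15}.

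\begin{proof}[Proof of Theorem \ref{thm:finite}]
We may assume that $k=\overline{\F}_p$. Pass to a $\Q$-factorial generalized dlt modification $(Y,B_Y+\bM)$ and run its MMP. By (M2), it suffices to prove that $P\coloneqq K_Y+B_Y+M_Y$ is semiample when it is nef and big. Put $S\coloneqq\lfloor B_Y\rfloor$.

We repeat the proof of Lemma \ref{lem:ample-model} for the generalized klt pair $(Y,B_Y-S+\bM)$, whose adjoint divisor is $P-S$. After finitely many $P$-trivial steps, $lP-S$ is nef and big for $l\gg0$. It is the adjoint divisor of a generalized klt pair, and hence semiample by \cite[Theorem 1.4(2)]{Lee26}. Take a generalized dlt modification again, as in Proposition \ref{prop:model}. We obtain a birational morphism $g\colon Y\to V$ such that $P\sim_\Q g^*P_V$, $\Supp S=g^{-1}(\Supp S_V)$, and $lP_V-S_V$ is ample. The exceptional locus of $P_V$ lies in $S_V$. By Keel's theorem and Lemma \ref{lem:descent}, it suffices to find, for each closed point $y\in S$, a section of $P$ on $S$ that is nonzero at $y$.

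We use the notation $S_i$ and $C_i$, and the terms edge and vertex, as before. By adjunction, $P|_{S_i}$ is the sum of $K_{S_i}$, a boundary containing $C_i$, and the pushforward of a nef divisor. The last summand is nef, so $P|_{S_i}$ is semiample. Let $h_i\colon S_i\to T_i$ be its contraction. If $T_i$ is a curve, then $C_i$ has degree at most two over $T_i$. In degree two we obtain a link, which acts on sections of $P$ through $T_i$. All links and these actions are defined over one finite field. They therefore generate a finite groupoid of isomorphisms of edges with line bundles.

For each $i$, all but finitely many fibers of $C_i\to h_i(C_i)$ are single points or pairs of linked points. Let $\Omega$ be a finite set of points on the edges that contains the vertices and meets every connected component of the remaining fibers. We also require it to meet $C_i\cap h_i^{-1}(h_i(y))$ whenever $y\in S_i$ and this set is nonempty.

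Choose sections of $P$ on the edges that do not vanish on the orbit of $\Omega$, and multiply their translates under the groupoid. This gives sections $\sigma_C$ which are compatible with the links and nonzero on $\Omega$. Every element of $k^\times$ is a root of unity. After taking a power, the $\sigma_C$ thus agree at the vertices and take a single value on every fiber of $C_i\to h_i(C_i)$.

By Lemma \ref{lem:descent}, a power of $\sigma$ descends to $h_i(C_i)$. Since $P|_{S_i}$ is the pullback of an ample divisor, a further power extends to $T_i$. If $y\in S_i$, then the extension can be chosen nonzero at $h_i(y)$. Pull these sections back to the $S_i$ and glue them by Lemma \ref{lem:descent}. The resulting section on $S$ is nonzero at $y$.
\end{proof}

\begin{thebibliography}{MNW15}

\bibitem[BF25]{BF25} F. Bernasconi and S. Filipazzi, \emph{Rational points on 3-folds with nef anti-canonical class over finite fields}, 2025.

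\bibitem[BMP+23]{BMP23} B. Bhatt, L. Ma, Zs. Patakfalvi, K. Schwede, K. Tucker, J. Waldron and J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES \textbf{138} (2023).

\bibitem[Bir16]{Bir16} C. Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem[BW17]{BW17} C. Birkar and J. Waldron, \emph{Existence of Mori fibre spaces for 3-folds in char $p$}, Adv. Math. \textbf{313} (2017).

\bibitem[BZ16]{BZ16} C. Birkar and D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016).

\bibitem[FMX19]{FMX19} S. Filipazzi, J. Moraga and Y. Xu, \emph{Log canonical 3-fold complements}, preprint, 2019.

\bibitem[Fuj00]{Fuj00} O. Fujino, \emph{Abundance theorem for semi log canonical threefolds}, Duke Math. J. \textbf{102} (2000).

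\bibitem[HL23]{HL23} C. D. Hacon and J. Liu, \emph{Existence of flips for generalized lc pairs}, Camb. J. Math. \textbf{11} (2023).

\bibitem[HX15]{HX15} C. D. Hacon and C. Xu, \emph{On the three dimensional minimal model program in positive characteristic}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[HNT20]{HNT20} K. Hashizume, Y. Nakamura and H. Tanaka, \emph{Minimal model program for log canonical threefolds in positive characteristic}, Math. Res. Lett. \textbf{27} (2020).

\bibitem[Kee99]{Kee99} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999).

\bibitem[Kol97]{Kol97} J. Koll\'ar, \emph{Quotient spaces modulo algebraic groups}, Ann. of Math. \textbf{145} (1997).

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, 2013.

\bibitem[Lee26]{Lee26} D.-W. Lee, \emph{Semiample perturbations over arbitrary fields}, arXiv:2610.07908.

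\bibitem[LX23]{LX23} J. Liu and L. Xie, \emph{Semi-ampleness of NQC generalized log canonical pairs}, Adv. Math. \textbf{427} (2023).

\bibitem[MNW15]{MNW15} D. Martinelli, Y. Nakamura and J. Witaszek, \emph{On the basepoint-free theorem for log canonical threefolds over the algebraic closure of a finite field}, Algebra Number Theory \textbf{9} (2015).

\bibitem[RG71]{RG71} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).

\bibitem[Tan17]{Tan17} H. Tanaka, \emph{Semiample perturbations for log canonical varieties over an $F$-finite field containing an infinite perfect field}, Internat. J. Math. \textbf{28} (2017).

\bibitem[Tan18]{Tan18} H. Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem[Wal18]{Wal18} J. Waldron, \emph{The LMMP for log canonical 3-folds in characteristic $p>5$}, Nagoya Math. J. \textbf{230} (2018).

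\bibitem[Xie22]{Xie22} L. Xie, \emph{Contraction theorem for generalized pairs}, preprint, 2022.

\bibitem[YYZ26]{YYZ26} Yang, Ye and Zhang, preprint, 2026; Theorems 1.1 and 1.2, as quoted in \cite[Section 1]{Lee26}.

\end{thebibliography}

\end{document}
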